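# Kasue's splitting theorem with parabolicity in place of compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved that the region between disjoint mean convex boundaries in an RCD(0,N) space is a product if one boundary is compact. We show that it suffices for the boundaries to be at positive distance and for one of them to have quadratic area growth. The exponent 2 is optimal. For smooth manifolds we prove more: a complete manifold with Ric ≥ 0 and disconnected mean convex boundary is a product as soon as one boundary component is parabolic. This answers a question of Cucinotta and Mondino in the case Ric ≥ 0.

## 1. Introduction

### Known results

Let $M^n$ be complete and connected, with $\mathrm{Ric}\ge0$ and disconnected mean convex boundary. Kasue [Ka] proved that $M$ is a product $\Sigma\times[0,D]$ if one boundary component $\Sigma$ is compact; see also [I, CK]. Ketterer [Ke, Theorem 1.1] extended this to open subsets of RCD(0,N) spaces. Antonelli, Li and Sweeney [ALS] recently extended it to spectral Ricci bounds. Both extensions keep the compactness assumption.

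Without compactness, the best results I know are the following.

* Cucinotta and Mondino [CM1] prove the splitting when $\Sigma$ is parabolic, **convex**, and has $\mathrm{Ric}_\Sigma\ge0$. They deduce that no assumption on $\Sigma$ is needed when $n=3$. They state as an open question whether parabolicity and mean convexity suffice in general, and give a partial answer.
* Espinar and Rosenberg [ER], extending work of Mazet, prove a maximum principle at infinity for parabolic minimal hypersurfaces. They assume bounded geometry and $n\le7$.
* In the nonsmooth setting, Cucinotta and Mondino [CM2] prove a half-space theorem for locally perimeter minimizing boundaries in $Z\times\mathbb R$, where $Z$ is a parabolic RCD(0,N) space. There the ambient space is already a product and one boundary is a slice.

### New results

Let $(X,d,\mathfrak m)$ be an RCD(0,N) space with full support, and fix $o\in X$. Call a nonempty closed set $F$ a *barrier* if $d_F=d(\cdot,F)$ is superharmonic on $X\setminus F$. In the language of [Ke], the boundary of $X\setminus F$ has Laplace mean curvature bounded below by $0$.

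Call a Borel set $W$ *parabolic* if there are compactly supported Lipschitz functions $\varphi_j$ on $X$ with $\varphi_j=1$ on $B_j(o)$ and $\int_W|\nabla\varphi_j|^2d\mathfrak m\to0$.

**Theorem A.** *Let $X$ be RCD(0,N), $1\le N<\infty$. Let $F_1,\dots,F_k$, $k\ge2$, be pairwise disjoint barriers such that $\Omega=X\setminus\bigcup F_i$ is connected. Put $A=F_1$ and $B=F_2\cup\dots\cup F_k$. Assume that $D=d(A,B)>0$ and that*

$$\{x\in\Omega:\ d_A(x)+d_B(x)<L\}\ \text{ is parabolic for some }L>D.\tag{P}$$

*Then $k=2$, and the completion of $\Omega$ in its intrinsic metric, with the measure $\mathfrak m|_\Omega$, is isomorphic to $[0,D]\times Y$. Here $Y$ is RCD(0,N−1) if $N\ge2$, and a point if $N<2$.*

*Condition (P) holds whenever*

$$\int^\infty\frac{R\,dR}{a(R)}=\infty,\qquad\text{where}\quad a(R)=\inf_{0<r<1}\frac{\mathfrak m(\{0<d_A<r\}\cap B_R(o))}{r}.\tag{G}$$

The quantity $a(R)$ is at most the one-sided lower Minkowski content of $\partial A$ in $B_R(o)$. So quadratic area growth of $\partial A$ implies (G).

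If $\partial A$ is compact, then $D>0$ and $a$ is bounded. Hence Theorem A contains [Ke, Theorem 1.1]. Connectedness of $\Omega$ is also assumed in the proof there [Ke, §4.1]. It is necessary, as two points on a circle show.

A Riemannian manifold $\Sigma$ is *parabolic* if there are $\varphi_j\in C_c^\infty(\Sigma;[0,1])$, eventually equal to $1$ on each compact set, with $\int_\Sigma|\nabla\varphi_j|^2\to0$. This includes compact $\Sigma$.

**Theorem B.** *Let $M^n$, $n\ge2$, be a complete connected Riemannian manifold with $\mathrm{Ric}\ge0$ and disconnected mean convex boundary. If one component $\Sigma$ of $\partial M$ is parabolic in its induced metric, then $M$ is isometric to $\Sigma\times[0,D]$ for some $D>0$.*

This removes both extra assumptions of [CM1]. It needs no bounded geometry, and the boundary components are not assumed to be at positive distance.

**Corollary C.** *Let $\Sigma_1,\Sigma_2$ be disjoint, connected, properly embedded minimal hypersurfaces in a complete connected manifold without boundary and with $\mathrm{Ric}\ge0$. If $\Sigma_1$ is parabolic, then both are totally geodesic and they bound a product region.*

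Section 5 shows that the growth exponent in Theorem A is optimal and that parabolicity cannot be dropped from Theorem B. I do not know whether (G) implies $D>0$ in the RCD setting. The variants of the question in [CM1] with negative Ricci lower bound are not treated here.

The use of the superharmonic function $d_A+d_B$ is classical [Ka, Ke]. The new point in Theorem A is that its gradient is orthogonal to that of $d_A-d_B$, so cutting off in the transverse direction costs nothing.

Theorem B is harder, because a cutoff function on $\Sigma$ must be carried across the cut locus using only a Ricci bound. Proposition 1 does this. In Euclidean space one can instead restrict the distance function to the hypersurface, as Colding and Minicozzi do [CoM].

## 2. Proof of Theorem A

If $N=1$, replace $N$ by $3/2$. We use the following known facts.

**(F1)** $X$ is proper, geodesic and nonbranching [De]. For Lipschitz $f$, the minimal gradient $|\nabla f|$ equals the local slope $\operatorname{lip}f$ a.e. [Ch]. A Lipschitz function with zero gradient on an open set is locally constant there. Finite minima of superharmonic functions are superharmonic, and the strong minimum principle holds [BB].

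**(F2)** Let $F$ be closed and nonempty. Then $\mathfrak m|_{X\setminus F}$ disintegrates along the rays of $d_F$, which start on $F$, with densities $h$ such that $h^{1/(N-1)}$ is concave. On $X\setminus F$, the Laplacian $\Delta d_F$ has absolutely continuous part $(\log h)'$ and nonpositive singular part [CaM, §3 and Corollary 4.16].

Consequently, if $d_F$ is superharmonic on $V\setminus F$ for some open $V\supset F$, then $F$ is a barrier. Indeed, $h'\le0$ near the start of almost every ray, hence on the whole ray by concavity.

**(F3)** A harmonic function with $|\nabla u|=1$ on an open set is locally in $H^{2,2}$ and has zero Hessian there [KKL, Corollary 4.16]. If $f\in H^{2,2}(X)$ and $\mu_t$ is a Wasserstein geodesic with bounded densities, compact supports and velocity $\nabla\phi_t$, then $\frac{d^2}{dt^2}\int f\,d\mu_t=\int\operatorname{Hess}f(\nabla\phi_t,\nabla\phi_t)\,d\mu_t$ [GT].

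**(F4)** A proper nonbranching geodesic space with full support which is locally CD(0,N) is CD(0,N) [Vi, Theorem 30.37]. An RCD(0,N) space containing a line splits along it as $\mathbb R\times Y$, with $Y$ as in Theorem A [G].

Put $u=d_A$, $v=d_B$ and $w=u+v\ge D$. By (F1), $B$ is a barrier. By truncation, superharmonicity of $d_F$ can be tested with any nonnegative $\psi\in\mathrm{Lip}_c(X)$ that vanishes on $F$.

### Step 0: (G) implies (P)

Fix $L>\max(D,1)$ and $0<r<1$. Set

$$\theta(t)=\min\Big\{\frac tr,\frac{(L-t)_+}{L-r}\Big\},\qquad \zeta=\min\{1,(R+L+1-d_o-u)_+\}.$$

Since $\langle\nabla u,\nabla(d_o+u)\rangle\ge0$ a.e. off $A$, testing with $\theta(u)\zeta$ gives $\int_{\{u>0\}}\theta'(u)\zeta\,d\mathfrak m\ge0$. Equivalently,

$$\int_{\{0<u<L\}}\zeta\,d\mathfrak m\le\frac Lr\int_{\{0<u<r\}}\zeta\,d\mathfrak m .$$

Hence $V(R):=\mathfrak m(\{0<u<L\}\cap B_R(o))\le L\,a(R+L+1)$.

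By (G), the numbers $c_i=4^i/V(2^{i+1})$, for $i$ large, have divergent sum. Take a radial cutoff that drops linearly by $c_i/\sum_{l=j}^Jc_l$ on $2^i\le d_o\le2^{i+1}$, for $j\le i\le J$. Its energy on $\{0<u<L\}$ is at most $(\sum_{l=j}^Jc_l)^{-1}$, which tends to $0$ as $J\to\infty$. This proves (P).

### Step 1: $w$ is locally constant on an open set

Let $s=u-v$ and $O=\{w<L,\ |s|<D\}\subset\Omega$. Almost everywhere in $\Omega$,

$$\langle\nabla w,\nabla s\rangle=|\nabla u|^2-|\nabla v|^2=0 .$$

Put $\eta=(D-|s|)_+$, which vanishes on $A\cup B$. Test $\Delta w\le0$ with $\varphi_j^2\,\eta\,(L-w)_+$. The term containing $\nabla\eta$ vanishes, so

$$\int_O\varphi_j^2\eta|\nabla w|^2\le2\int_O\varphi_j\,\eta\,(L-w)\langle\nabla w,\nabla\varphi_j\rangle .$$

By Cauchy–Schwarz, the left side is at most $4L^2D\int_O|\nabla\varphi_j|^2$, which tends to $0$ by (P). Thus $w$ is locally constant on $O$. Since $u$ and $v$ are superharmonic, both are harmonic on $O$.

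### Step 2: $w\equiv D$ on $\Omega$

A segment from $A$ to $B$ of length less than $L$ contains a point with $u=v=:T<L/2$. So $S=\{u=v=T\}$ is a nonempty closed set contained in $O$, and $w=2T$ near $S$.

Near $S$ we have $d_S=|u-T|$. The inequality $\ge$ is clear. Conversely, one reaches $S$ by moving a distance $|u-T|$ towards $A$ if $u>T$, and towards $B$ if $u<T$. Hence $S$ is a barrier by (F2).

We have $u+d_S\ge T$ and $v+d_S\ge T$ on $X$. Define

$$Z_A=\{u>0,\ u+d_S=T\},\qquad Z_B=\{v>0,\ v+d_S=T\}.$$

On $Z_A$ we have $v\ge u>0$, and on $Z_B$ we have $u\ge v>0$. So both sets are relatively closed subsets of $\Omega$. By the strong minimum principle, $Z_A\setminus S$ and $Z_B\setminus S$ are open. Also $Z_A\cup Z_B$ contains a neighbourhood of $S$. Since $\Omega$ is connected, $Z_A\cup Z_B=\Omega$.

Moreover $Z_A\cap Z_B=S$. Otherwise $w=2T-2d_S$ along a nontrivial shortest segment to $S$, whereas $w=2T$ near $S$.

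Define $t=u$ on $Z_A$ and $t=2T-v$ on $Z_B$. This function is locally 1-Lipschitz on $\Omega$. Every segment from $A$ to $B$ has a subsegment from $A$ to $B$ with interior in $\Omega$, and along it $t$ runs from $0$ to $2T$. Hence $D\ge2T$. On the other hand, $u,v\le T+d_S$ gives $w\le2T$ on $Z_A\cup Z_B$. Therefore

$$w\equiv D\ \text{ on }\Omega,\qquad \Omega=\{0<u<D\},\qquad \Delta u=0\ \text{ on }\Omega .$$

Every $x\in\Omega$ now lies on a segment of length $D$ from $A$ to $B$. This segment is unique, since two of them could be spliced at $x$ to give branching geodesics. So the sets $\{x\in\Omega:v(x)=d_{F_i}(x)\}$, $i\ge2$, are disjoint. They are relatively closed and cover $\Omega$. Each is nonempty, as it contains points near $\partial F_i$. Hence $k=2$.

### Step 3: the splitting

Let $\Phi_\tau$ be the partially defined flow on $\Omega$ along these segments, with $u\circ\Phi_\tau=u+\tau$. It is continuous by uniqueness and Arzelà–Ascoli. It preserves $\mathfrak m$, because by (F2) the densities $h$ are constant on $(0,D)$.

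The function $u$ is affine along every geodesic in $\Omega$. Indeed, two interior points of such a geodesic are joined by only one geodesic, by nonbranching. Apply (F3) to a cutoff of $u$ and to the normalized measures on small balls about these points, and let the radii tend to $0$.

Next, let $f,g$ be Lipschitz with $|\nabla f|=1$ on an open set. At almost every point $x$ of that set, (F1) gives, for all rational $c$,

$$\operatorname{lip}(f+cg)^2=1+2c\langle\nabla f,\nabla g\rangle+c^2|\nabla g|^2 .$$

Suppose $f$ has slope $1$ along a unit speed geodesic ending at $x$, and $g$ has derivative $g'$ at $x$ along it. Then the left side is at least $(1+cg')^2$. Letting $c\to0^\pm$ gives $g'=\langle\nabla f,\nabla g\rangle(x)$.

Fix $y\in\Omega$, and apply this to $(f,g)=(u,d_y)$ and to $(d_y,u)$. For almost every $x$ near $y$,

$$\frac{d}{d\tau}\Big|_{\tau=0}d(\Phi_\tau x,y)=\langle\nabla u,\nabla d_y\rangle(x)=\frac{u(x)-u(y)}{d(x,y)} .$$

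Integrate along almost every ray and use continuity. It follows that, for nearby points, $d(x,y)^2-(u(x)-u(y))^2$ is unchanged when either point is moved slightly along the flow. Thus each $\Phi_\tau$ is a local isometry.

The flow identifies $\Omega$ with $(0,D)\times Y_0$, where $Y_0=\{u=D/2\}$. The local metric and the measure therefore extend to a translation invariant length metric and measure on the connected space $\hat X=\mathbb R\times Y_0$. Every ball of radius $D/8$ in $\hat X$ is isomorphic to a ball of $X$ centred on $Y_0$. So $\hat X$ is proper, geodesic, nonbranching, infinitesimally Hilbertian and locally CD(0,N). By (F4) it is RCD(0,N).

The first coordinate $\hat u$ of $\hat X$ is 1-Lipschitz, so $\mathbb R\times\{y\}$ is a line. By (F4), $\hat X\cong\mathbb R\times Y$. A 1-Lipschitz function on $\mathbb R\times Y$ that equals the $\mathbb R$-coordinate on one such line equals it everywhere. Hence $\Omega=\{0<\hat u<D\}$, with its intrinsic metric, is isomorphic to $(0,D)\times Y$. Taking completions proves Theorem A. ∎

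## 3. An estimate for the nearest point projection

From now on $M^n$ is a complete connected manifold with $\mathrm{Ric}\ge0$ and nonempty boundary. Let $\rho=d(\cdot,\partial M)$ and let $\nu$ be the inward unit normal. Mean convexity means $H:=-\Delta\rho|_{\partial M}\ge0$. The nearest point projection $\pi:M\to\partial M$ is defined almost everywhere.

**Proposition 1.** *Assume $H\ge0$. For each compact $K\subset\operatorname{int}M$ there is a constant $C_K$ with the following property. For all $\varphi\in C_c^\infty(\partial M;[0,1])$ and all smooth 2-forms $\omega$ supported in $K$,*

$$\Big|\int_M(\varphi\circ\pi)\,\langle d\rho,d^*\omega\rangle\Big|\le C_K\,\|\omega\|_\infty\,\mathcal E(\varphi)^{1/2},\qquad \mathcal E(\varphi)=\int_{\partial M}|\nabla\varphi|^2 .$$

The motivation is as follows. Before the cut locus, the Riccati equation shows that $|\nabla(\varphi\circ\pi)|^2/(1-\Delta\rho)$, multiplied by the area element, grows at most like $e^\rho$ along normal geodesics. To include the cut locus, we smooth $\rho$ as in Varadhan [Va] and use an anisotropic version of this quantity.

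### 3.1. Smoothing the distance

Fix $o\in\partial M$ and $r>0$. Choose a compact connected domain $M_0\subset M$ with smooth boundary that contains $B_{4r}(o)$, by rounding the corners of a large sublevel set of a proper function. Let $\rho_0=d(\cdot,\partial M_0)$. Points of $B_r(o)$ have the same nearest points in $\partial M_0$ as in $\partial M$. We also write $\nu$ and $H$ for the inward normal and mean curvature of $\partial M_0$.

For $\phi\in C^\infty(\partial M_0)$ and small $\varepsilon>0$, let $z_\phi$ solve

$$\varepsilon^2\Delta z_\phi=z_\phi\ \text{ in }M_0,\qquad z_\phi=\phi\ \text{ on }\partial M_0 .$$

The symbols $C$, $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ with all other data fixed.

**Lemma 2.**

(a) *At points of $\partial M_0$, the function $e^{\rho_0/\varepsilon}z_\phi$ has gradient $\nabla\phi+\frac12H\phi\,\nu+O(\varepsilon)$ and Hessian $O(1)$.*

(b) *Let $\phi>0$ and $V=-\varepsilon\log z_\phi$, so that $\varepsilon\Delta V=|\nabla V|^2-1$. On $\partial M_0$ we have $\nabla V=\nu+O(\varepsilon)$ and $\operatorname{Hess}V=\operatorname{Hess}\rho_0+O(\varepsilon)$. Moreover $|\nabla V|\le1+C\varepsilon$ on $M_0$, and $\Delta V\le 2n/r+o(1)$ on $B_r(o)$.*

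(c) *If $0\le\phi\le1$, then $z_\phi\le\exp\big(-[d(\cdot,\operatorname{supp}\phi)-o(1)]/\varepsilon\big)$ uniformly on $M_0$.*

*Proof.* (a) Choose a smooth extension $a$ of $\phi$, supported in a collar where $\rho_0$ is smooth, with $2\langle\nabla\rho_0,\nabla a\rangle+a\Delta\rho_0=0$ near $\partial M_0$. Then $y=z_\phi-ae^{-\rho_0/\varepsilon}$ vanishes on $\partial M_0$. The function $(\varepsilon^2\Delta-1)y$ is $O(\varepsilon^2)$ and has gradient $O(\varepsilon)$.

The maximum principle gives $y=O(\varepsilon^2)$. Schauder estimates on balls of radius $\varepsilon$ then give $\nabla y=O(\varepsilon)$ and $\operatorname{Hess}y=O(1)$. Since $\partial_\nu a=\frac12H\phi$, this proves (a).

(b) The boundary statements follow from (a) and $V=\rho_0-\varepsilon\log(e^{\rho_0/\varepsilon}z_\phi)$. By Bochner's formula, $P=\Delta V$ satisfies

$$\tfrac\varepsilon2\Delta P-\langle\nabla V,\nabla P\rangle\ge P^2/n,$$

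and $P=-H+O(\varepsilon)$ on $\partial M_0$. So $P\le C$, which gives the gradient bound.

We localize as in Cheng–Yau [CY]. Take a smooth cutoff $\chi$ supported in $B_{3r}(o)$, with $\chi=1$ on $B_r(o)$ and $|\nabla\chi|\le1/r$. On the boundary, $\chi^2P\le C\varepsilon$ by mean convexity. At a positive interior maximum of $\chi^2P$ we have $\nabla P=-2P\nabla\chi/\chi$, and hence

$$0\ge\chi^2P^2/n-2\chi P|\nabla V||\nabla\chi|-C\varepsilon P .$$

In either case $\chi^2P\le2n/r+C\varepsilon$.

(c) Given $\delta>0$, choose a smooth $g$ with $|\nabla g|<1$ and $0\le d(\cdot,\operatorname{supp}\phi)-g\le\delta$ on $M_0$. For small $\varepsilon$, the function $e^{-g/\varepsilon}$ is a supersolution that dominates $\phi$ on the boundary. ∎

### 3.2. Proof of Proposition 1

Make the following choices, in order.

1. Fix $L>\max_K\rho$, and a cutoff $\zeta_K\in C_c^\infty(M;[0,1])$ equal to $1$ on $K$.
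2. Given $\varphi$, fix $\zeta\in C_c^\infty(M;[0,1])$ equal to $1$ on $\operatorname{supp}\zeta_K$ and on the $(L+1)$-neighbourhood of $\operatorname{supp}\varphi$.
3. Fix $\kappa\in(0,1)$. Take $r\ge8n/\kappa$ with $\operatorname{supp}\zeta\subset B_r(o)$, and take $M_0$ as above.

We will let $\varepsilon\to0$ first and $\kappa\to0$ afterwards. Extend $\varphi$ by zero to $\partial M_0$, and put

$$U=-\varepsilon\log z_1\ge0,\qquad f=z_\varphi/z_1\in[0,1].$$

By Lemma 2(b,c), $U\to\rho_0$ uniformly, with bounded gradient.

Also $f\to\varphi\circ\pi$ a.e. on $B_r(o)$. To see this, let $x$ have a unique nearest boundary point $p$. Given $\delta>0$, choose a smooth $0\le\phi\le1$ vanishing near $p$, with $|\varphi-\varphi(p)|\le\delta+\phi$. Then $|f(x)-\varphi(p)|\le\delta+z_\phi(x)/z_1(x)$, and the last quotient tends to $0$ by Lemma 2(c).

Write

$$\xi=\nabla U,\quad \mathsf A=\operatorname{Hess}U,\quad h=-\Delta U,\quad \alpha=\nabla f,\quad \mathcal L=\nabla_\xi-\tfrac\varepsilon2\Delta,$$

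where $\Delta=\operatorname{tr}\nabla^2$ on tensors. The equations for $z_1$ and $z_\varphi$ become

$$|\xi|^2=1-\varepsilon h,\qquad \mathcal Lf=0.\tag{1}$$

All computations below take place on $B_r(o)$, for small $\varepsilon$.

**Step 1: pointwise bounds.** Put $b=h+\kappa$. Lemma 2(b) gives $b\ge\kappa/2$ and $|\xi|^2\le2$. Apply it also to $\phi=2\pm\varphi$, for which $V=U-\varepsilon\log(2\pm f)$. We get

$$-h\mp\frac{2\langle\alpha,\xi\rangle}{2\pm f}+\frac{\varepsilon|\alpha|^2}{(2\pm f)^2}\le\kappa .$$

Choosing the sign that makes the middle term nonnegative gives

$$\tfrac23|\langle\alpha,\xi\rangle|+\tfrac\varepsilon9|\alpha|^2\le b.\tag{2}$$

Define

$$\lambda=b+|\xi|^2=1+\kappa+(1-\varepsilon)h,\qquad Q=\lambda\,\mathrm{Id}-\xi\otimes\xi,$$

$$Y=Q^{-1}\alpha,\qquad G=\langle\alpha,Y\rangle,\qquad \mathcal R=\frac{|\alpha\wedge\xi|^2}{\lambda},\qquad \mathcal N=\frac{\langle\alpha,\xi\rangle^2}{b}.$$

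Then $b\le Q\le\lambda$ and $1\le\lambda\le Cb$.

Since $Q\xi=b\xi$, we have $\mathcal N=\langle\alpha,\xi\rangle\langle Y,\xi\rangle$. Since $\alpha\wedge\xi=\lambda Y\wedge\xi$, we have $\mathcal R=\langle\alpha\wedge\xi,Y\wedge\xi\rangle$. Therefore

$$|\xi|^2G=\mathcal R+\mathcal N,\qquad |\alpha|^2=\lambda G-\mathcal N=bG+\mathcal R.\tag{3}$$

By (2), $\mathcal N\le\frac94b$ and $\varepsilon G\le9$. Writing $G=|\xi|^2G+\varepsilon hG$, we obtain

$$G\le9/\varepsilon,\qquad G\le\mathcal R+12b.\tag{4}$$

Integrating $h=-\operatorname{div}\xi$ by parts gives

$$\int\zeta b\le C_\zeta:=\int_M(\zeta+2|\nabla\zeta|)+2\int_{\partial M}\zeta .\tag{5}$$

The constant $C_\zeta$ is independent of both $\varepsilon$ and $\kappa$. The same argument with $\zeta_K$ bounds $\int_K\lambda$ by a constant depending only on $K$.

**Step 2: a divergence inequality.** Differentiating (1) and commuting derivatives gives

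$$\mathcal L\xi=-\tfrac\varepsilon2\mathrm{Ric}(\xi),\qquad \mathcal L\alpha=-\mathsf A\alpha-\tfrac\varepsilon2\mathrm{Ric}(\alpha),\qquad \mathcal Lh=|\mathsf A|^2+\mathrm{Ric}(\xi,\xi).$$

Consequently

$$(\mathcal LQ)(Y,Y)=(1-\varepsilon)\big(|\mathsf A|^2+\mathrm{Ric}(\xi,\xi)\big)|Y|^2+\varepsilon|\mathsf AY|^2+\varepsilon\langle\xi,Y\rangle\mathrm{Ric}(\xi,Y).$$

Differentiating $G=\langle\alpha,Q^{-1}\alpha\rangle$ twice gives

$$\mathcal LG=2\langle\mathcal L\alpha,Y\rangle-(\mathcal LQ)(Y,Y)-\varepsilon\sum_iQ(\nabla_iY,\nabla_iY).$$

Because $\alpha=\lambda Y-\langle\xi,Y\rangle\xi$, the terms containing $\mathrm{Ric}(\xi,Y)$ cancel. The remaining curvature terms are

$$-\varepsilon\lambda\,\mathrm{Ric}(Y,Y)-(1-\varepsilon)|Y|^2\mathrm{Ric}(\xi,\xi)\le0 .$$

Set $W=|\mathsf A|^2|Y|^2+2\langle \mathsf AY,\alpha\rangle+|\alpha|^2$. Then

$$|\mathsf AY+\alpha|^2\le W,\qquad \big|\,|Y|^2\mathsf A+Y\otimes\alpha\,\big|^2=|Y|^2W,\tag{6}$$

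and the computation above yields

$$\mathcal LG\le|\alpha|^2-(1-\varepsilon)W-\varepsilon|\mathsf AY+\alpha|^2-\varepsilon b|\nabla Y|^2 .$$

Let

$$J=G\xi-\tfrac\varepsilon2\nabla G,\qquad \mathcal D=\tfrac12W+\varepsilon b|\nabla Y|^2\ge0 .$$

Since $\operatorname{div}J=\mathcal LG-hG$, identity (3) gives

$$\operatorname{div}J+\mathcal D\le\mathcal R+\kappa G.\tag{7}$$

**Step 3: a lower bound for the flux.** Let $\beta=\min(\lambda,\varepsilon^{-1/2})$, and let $\iota$ be the indicator function of $\{\lambda>\varepsilon^{-1/2}\}$. We claim that, almost everywhere,

$$\big\langle J+\tfrac\varepsilon2\nabla(\beta|Y|^2),\,\xi\big\rangle\ge\mathcal R-C\varepsilon^{1/4}\sqrt{G\mathcal D}.\tag{8}$$

Use $G=Q(Y,Y)$, $\frac\varepsilon2\nabla\lambda=-(1-\varepsilon)\mathsf A\xi$ and $\nabla(\lambda-\beta)=\iota\nabla\lambda$. The left side of (8) then equals

$$|\xi|^2G-\varepsilon\langle\alpha-\beta Y,\nabla_\xi Y\rangle+(1-\varepsilon)\iota\,|Y|^2\mathsf A(\xi,\xi)+\varepsilon\langle\xi,Y\rangle \mathsf A(Y,\xi).$$

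By (6), both $|Y|^2\mathsf A(\xi,\xi)$ and $\langle\xi,Y\rangle \mathsf A(Y,\xi)$ are at least $-\mathcal N-2|Y|\sqrt W$. Their coefficients are nonnegative with sum at most $1$. So by (3) the expression is at least

$$\mathcal R-2\varepsilon|\alpha-\beta Y|\,|\nabla Y|-2(\iota+\varepsilon)|Y|\sqrt W .$$

Now $\lambda|Y|^2\le Cb|Y|^2\le CG$. Hence

$$(\iota+\varepsilon)^2|Y|^2\le C\varepsilon^{1/2}G,\qquad |\alpha-\beta Y|^2\le4\lambda^2|Y|^2\le CbG .$$

This proves (8).

**Step 4: boundary and cutoff terms.** On $\partial M\cap\operatorname{supp}\zeta$, Lemma 2(a,b) gives

$$\xi=\nu+O(\varepsilon),\quad \mathsf A=\operatorname{Hess}\rho+O(\varepsilon),\quad \alpha=\nabla\varphi+O(\varepsilon),\quad \nabla\alpha=O(1).$$

In particular $\mathsf A\xi=O(\varepsilon)$. So $\nabla\lambda$, $\nabla G$ and $\beta|Y|^2$ are $O(1)$ there, and

$$\langle J,\nu\rangle=\frac{|\nabla\varphi|^2}{1+\kappa+H}+O(\varepsilon)\le|\nabla\varphi|^2+O(\varepsilon).\tag{9}$$

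Next consider a point of $\operatorname{supp}\nabla\zeta\cap\{U\le L\}$. Its distance from $\operatorname{supp}\varphi$ is at least $L+1$. On the ball of radius $\varepsilon$ about it, Lemma 2 shows that $z_1$ varies by a bounded factor and that $z_\varphi\le e^{-1/(2\varepsilon)}z_1$.

By Schauder estimates, $\mathsf A=O(1/\varepsilon)$ at this point, while $\alpha$ and $\nabla\alpha$ are exponentially small. Since $Q\ge\kappa/2$, the quantities $Y$, $G$ and $J$ are exponentially small too. Thus every term below that contains $\nabla\zeta$ is $o(1)$.

**Step 5: integration.** Set

$$\Psi(t)=e^{-3t}(L-t)_+^5,\qquad \psi=\zeta\Psi(U),\qquad \theta=-\zeta\Psi'(U)=3\psi+5\zeta e^{-3U}(L-U)_+^4 .$$

Multiply (7) by $\psi$, integrate by parts, and use (9):

$$\int\theta\langle J,\xi\rangle+\int\psi\mathcal D\le L^5\mathcal E(\varphi)+\int\psi(\mathcal R+\kappa G)+o(1).\tag{10}$$

We insert (8) into (10), which produces two error terms. Note that $|\Psi'|$, $|\Psi''|$ and $\Psi'^2/\Psi$ are at most $C(L-t)^3$ on $[0,L)$. Put

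$$I=\varepsilon^{1/2}\int\zeta(L-U)_+^3\,G .$$

For the first error term, Young's inequality gives

$$C\varepsilon^{1/4}\int\theta\sqrt{G\mathcal D}\le\int\psi\mathcal D+C'I .$$

For the second, integration by parts gives

$$\frac\varepsilon2\int\theta\langle\nabla(\beta|Y|^2),\xi\rangle=\frac\varepsilon2\int\beta|Y|^2\big(h\theta+\zeta\Psi''(U)|\xi|^2\big)+o(1)\le CI+o(1).$$

Here we used $\varepsilon\beta h|Y|^2\le\varepsilon^{1/2}G$ and $\beta|Y|^2\le CG$. Therefore

$$\int(\theta-\psi)\mathcal R\le L^5\mathcal E(\varphi)+\kappa\int\psi G+CI+o(1).\tag{11}$$

Split $I$ according to whether $L-U\ge\varepsilon^{1/4}$, and use $G\le9/\varepsilon$ where this fails. With (4) and (5) we obtain

$$I\le C\varepsilon^{1/4}\int\theta G+9\varepsilon^{1/4}\int\zeta\le C\varepsilon^{1/4}\int\theta\mathcal R+o(1).$$

Also $\kappa\int\psi G\le\int\psi\mathcal R+12\kappa L^5C_\zeta$. Since $\psi\le\theta/3$, the terms containing $\mathcal R$ can be absorbed into the left side of (11). We conclude that

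$$\limsup_{\varepsilon\to0}\int\theta\mathcal R\le4L^5\big(\mathcal E(\varphi)+12\kappa C_\zeta\big).$$

For small $\varepsilon$, the weight $\theta$ is bounded below on $K$ by a positive constant depending only on $K$. By Cauchy–Schwarz and the bound on $\int_K\lambda$,

$$\limsup_{\varepsilon\to0}\int_K|df\wedge dU|\le C_K\big(\mathcal E(\varphi)+12\kappa C_\zeta\big)^{1/2}.$$

Finally, $f\to\varphi\circ\pi$ in $L^2(K)$ and $dU\rightharpoonup d\rho$ weakly in $L^2(K)$. Hence

$$\int\langle df\wedge dU,\omega\rangle=\int f\langle dU,d^*\omega\rangle\longrightarrow\int(\varphi\circ\pi)\langle d\rho,d^*\omega\rangle .$$

Neither this limit nor $C_K$ nor $C_\zeta$ depends on $\kappa$. Letting $\kappa\to0$ proves Proposition 1. ∎

## 4. Proofs of Theorem B and Corollary C

Let $\Sigma'=\partial M\setminus\Sigma$, $u=d(\cdot,\Sigma)$ and $v=d(\cdot,\Sigma')$, so that $\rho=\min(u,v)$. The set $\Gamma=\{u=v\}$ is nonempty, closed and contained in the interior of $M$.

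Apply Proposition 1 to the cutoffs $\varphi_j$ of $\Sigma$, extended by zero to $\Sigma'$. In the limit, the bounded 1-form $\mathbf 1_{\{u<v\}}\,d\rho$ is closed in the sense of distributions. By the Poincaré lemma, near each interior point it equals $dg$ for a Lipschitz function $g$.

**Step 1: shortest geodesics meet $\Gamma$ from opposite directions.** Fix $x\in\Gamma$ and put $T=\rho(x)$. For $y$ near $x$, shortest paths from $y$ to $\Sigma$ avoid $\Sigma'$. Indeed, a point of $\Sigma'$ on such a path would satisfy $u\le u(y)-v(y)$, whereas $u$ has a positive minimum on $\Sigma'\cap\overline{B_{T+1}(x)}$. So these paths are geodesics that meet $\partial M$ only at their endpoint. The same holds with $\Sigma$ and $\Sigma'$ exchanged.

Let $\mathcal U$ and $\mathcal V$ be the sets of unit velocities at $x$ of shortest geodesics from $\Sigma$ and from $\Sigma'$, respectively. They are compact, nonempty and disjoint. By the first variation formula, the blow-ups of $u-T$ and $v-T$ at $x$ are

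$$\hat u(y)=\min_{a\in\mathcal U}\langle a,y\rangle,\qquad \hat v(y)=\min_{a\in\mathcal V}\langle a,y\rangle,\qquad y\in T_xM .$$

The set $\{\hat u=\hat v\}$ has measure zero, because $\nabla\hat u\in\mathcal U$ and $\nabla\hat v\in\mathcal V$ almost everywhere.

Put $\hat\rho=\min(\hat u,\hat v)$, and let $\hat g$ be a subsequential blow-up of $g-g(x)$. Then $\hat g-\hat\rho$ is locally constant on the open cone $\{\hat u<\hat v\}$, and $\hat g$ is locally constant on the open cone $\{\hat v<\hat u\}$. Following rays to the origin gives $\hat g=\hat\rho$ on the first cone and $\hat g=0$ on the second.

Suppose $a\in\mathcal U$, $a'\in\mathcal V$ and $a+a'\ne0$. On the half-space $\{\langle a+a',\cdot\rangle<0\}$ we have $\hat\rho<0$. There $\hat g/\hat\rho$ is continuous and takes only the values $0$ and $1$, so it is constant. But it equals $1$ at $-a$ and $0$ at $-a'$, and both points lie in the half-space. This contradiction shows that

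$$\mathcal U=\{a\},\qquad\mathcal V=\{-a\}$$

for some unit vector $a$. In particular, $w=u+v$ is differentiable with $dw=0$ at every point of $\Gamma$.

**Step 2: $w$ is constant near $x$.** Shortest geodesics converge to shortest geodesics. So near $x$, the gradients of $u$ and $v$ are close to $a$ and $-a$ wherever they exist. Hence $u-v$ increases at rate at least $1$ in all directions close to $a$, and $\Gamma$ is a Lipschitz graph near $x$. By Step 1, $w=2T$ on this graph.

Let $y$ be close to $x$ with $u(y)<v(y)$. A shortest geodesic from $y$ to $\Sigma'$ starts in a direction close to $a$, so it meets the graph. Along it $w$ does not increase, and therefore $w(y)\ge2T$. The case $u(y)>v(y)$ is symmetric. So $w$ has a local minimum at $x$.

Since $\mathrm{Ric}\ge0$ and $H\ge0$, Laplacian comparison [Ka] shows that $u$ and $v$ are superharmonic near $x$. By the strong minimum principle, $w\equiv2T$ near $x$. Thus $u$ and $v$ are harmonic, hence smooth, near $x$. It follows that $\Gamma$ is a smooth hypersurface on which $\rho$ is locally constant.

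**Step 3: the product.** Let $\Gamma_0$ be a component of $\Gamma$, with $\rho=T$ on it. Define

$$F:\Gamma_0\times[-T,T]\to M,\qquad F(x,t)=\exp_x(t\nabla u).$$

Each half of $F(x,\cdot)$ is a shortest geodesic to $\partial M$, so $\rho$ is smooth near $F(x,t)$ for $t\ne0$.

For $t<0$, the Riccati equation gives $\frac d{dt}\Delta u\le-|\operatorname{Hess}u|^2$. We have $\Delta u=-H\le0$ at $t=-T$, and $\Delta u=0$ for $t$ near $0$. Hence $\operatorname{Hess}u=0$ along this half. Likewise $\operatorname{Hess}v=0$ along the other half. The Jacobi fields of the family are therefore parallel, and $F$ is a local isometry for the product metric.

The map $F$ sends boundary to boundary, so it is open. It is proper because $\Gamma_0$ is closed. Hence it is onto.

It is also injective. The image point determines $|t|=T-\rho$, and the sign of $t$ is that of $u-v$. For $t\ne0$ it also determines the velocity $\pm\nabla\rho$ of the geodesic, and hence $x$.

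So $F$ is an isometry, and it maps $\Gamma_0\times\{-T\}$ onto $\Sigma$. This proves Theorem B. ∎

*Proof of Corollary C.* Some component of the complement of $\Sigma_1\cup\Sigma_2$ is adjacent to both hypersurfaces. Its intrinsic completion is a complete manifold with $\mathrm{Ric}\ge0$ and disconnected minimal boundary. One boundary component covers $\Sigma_1$ with one or two sheets, so it is parabolic. Another covers $\Sigma_2$. Apply Theorem B. ∎

## 5. Sharpness

The following is a variant of the standard catenoid example in $\mathbb R^4$; compare [CM1].

Let $Z=(\mathbb R^3,\,dr^2+\sigma(r)^2g_{S^2})$ be smooth, with $\sigma'>0$ and $\sigma''\le0$. Then $X=Z\times\mathbb R$ has nonnegative sectional curvature. Put

$$k(r)=\int_1^r\frac{\sigma(1)^2\,ds}{\sqrt{\sigma(s)^4-\sigma(1)^4}},\qquad B=\{r\ge1,\ |t|\le k(r)\}.$$

Since $\sigma^2k'/\sqrt{1+k'^2}$ is constant, $\partial B$ is a smooth minimal hypersurface. The function $k$ is bounded exactly when $\int^\infty\sigma^{-2}\,dr<\infty$, that is, exactly when $Z$ is not parabolic.

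In that case put $A=\{t\le-1-\sup k\}$. Then $A$ and $B$ are barriers at distance $1$, and $\partial A\cong Z$. The complement of $A\cup B$ is connected and is not a product.

So within this family, the conclusions of Theorems A and B fail whenever $Z$ is not parabolic. Taking $\sigma(r)\sim r^p$ with $p>\frac12$ close to $\frac12$ gives area growth of order $R^{1+2p}$. Hence quadratic area growth in Theorem A cannot be replaced by growth $O(R^{2+\delta})$ for any $\delta>0$.
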